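\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Res}{\mathsf{Resolve}}

\begin{document}
\title{Pooled tests match Huffman codes up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing is a Twenty Questions game in which Bob draws a set of defectives among $n$ items, and Alice may only ask whether a given set contains a defective. With unrestricted questions, a Huffman code finds Bob's set using fewer than $H+1$ questions on average, where $H$ is the entropy. At constant prevalence, the classical pooled strategies exceed $H$ by an amount linear in $n$.

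We show that the excess can be made independent of $n$. There is an absolute constant $p_0>0$ such that if the items are defective independently, with arbitrary probabilities in $[\delta,p_0]$, then $H+C(\delta)$ tests suffice on average, with zero error. As applications, we find the second-order asymptotics of adaptive group testing at small constant prevalence, and we identify $d$ defectives with $\log\binom nd+O(\log n)$ expected tests when $d/n$ is a small constant.
\end{abstract}

\section{Introduction}

Suppose that Bob draws an object from a known distribution $\mu$, and that Alice has to identify it by Yes/No questions. The \emph{cost} of her strategy is the expected number of questions. It is at least the entropy $H(\mu)$, and a Huffman code~\cite{Huf} achieves cost below $H(\mu)+1$, at the price of using arbitrary questions.

Dagan, Filmus, Gabizon and Moran~\cite{DFGM} asked whether restricted sets of questions can do as well, exactly or approximately. They showed that comparisons and equality tests achieve $H(\mu)+1$. Filmus and Mehalel~\cite{FM} determined, up to sub-exponential factors, how many questions must be allowed in order to match Huffman codes exactly.

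These works choose the set of questions. In \emph{group testing}~\cite{Dor}, one of the problems that motivate them, the questions are dictated to us. The object is a vector $x\in\{0,1\}^n$ with independent coordinates, and item $i$ is \emph{defective} if $x_i=1$. A \emph{test} names a set of items, and is positive if the set contains a defective. The comparison of this game with the entropy bound goes back to Sobel and Groll~\cite{SG}.

\begin{mdframed}
How much does Alice lose, compared to a Huffman code, by using only pooled tests?
\end{mdframed}

When defectives are sufficiently rare, her total loss is bounded, however many items there are.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0>0$ such that for every $\delta>0$ there is $C(\delta)$ with the following property. For every $n$ and every product distribution $\mu$ on $\{0,1\}^n$ with $\delta\le\Pr[x_i=1]\le p_0$ for all $i$, some deterministic strategy using pooled tests always identifies $x$, and has cost at most
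\[
H(\mu)+C(\delta).
\]
\end{theorem}

In particular, for a fixed prevalence $p\le p_0$ the optimal cost is $nh(p)+O(1)$, where $h$ is the binary entropy. Some bound on $p$ is necessary: Ungar~\cite{Ung} showed that testing the items one by one is optimal for $p\ge(3-\sqrt5)/2$. Our $p_0$ is tiny and our $C(\delta)$ is huge, so the strategy is not a practical one.

\paragraph{Earlier work}
Hwang's generalized binary splitting~\cite{Hwa} loses at most about one test per defective, and Allemann~\cite{All} reduced this to a fraction of a test. Zaman and Pippenger~\cite{ZP} analyzed the optimal \emph{nested} strategy. It implements an optimal prefix code for the gaps between defectives, and pays the redundancy of that code once per defective. Aldridge~\cite{Ald} showed that such strategies learn more than $0.95$ bits per test for all $p\le1/2$; see also the survey~\cite{AJS}. Unequal probabilities are studied in~\cite{LCH,KJP,DU}. At constant prevalence, all of these bounds exceed the entropy by $\Omega(n)$.

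\paragraph{Two obstacles}
A test which is positive with probability $1/2+\epsilon$ wastes about $\epsilon^2$ bits, so the squared biases of our $\Theta(n)$ tests must have a bounded sum. The first obstacle is granularity. Adding an item to a balanced test changes its probability by $\Omega(p)$, and $p$ does not shrink with $n$. The second obstacle is the end of a binary search. If two items are symmetric and one of them is known to be defective, then each is defective with probability more than $1/2$, and every test containing either of them is biased.

\paragraph{Paths of pools}
We overcome both obstacles by keeping long paths of positive sets, in which consecutive sets share one item. Items on a path are more likely to be defective than untested items, and we use them to break ties. Moreover, the probability of such an item is a continued fraction whose digits are the sizes of the nearby sets. With random sizes, these probabilities are so well spread that a few of the items can tune a test to a precision polynomially small in the number of paths.

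The items used for tuning get entangled with the test, and must be disentangled by further balanced tests. We do this by a recursive procedure which pads its tests with steps of unrelated binary searches. Finally, we can cut and join paths by balanced tests. The number of paths can therefore grow geometrically from a constant and later shrink back, and the losses form a convergent series.

Several ingredients are borrowed. Binary splitting is due to Sobel and Groll~\cite{SG}. The repeated doubling of a probability in Section~\ref{sec:resolve} resembles the simulation of biased coins by fair ones~\cite{KY}. Sergeev~\cite{Ser} balances the comparisons of a sorting algorithm by processing many elements together. Fourier decay of measures on continued fractions goes back to Kaufman~\cite{Kau}, and our version uses the standard $L^2$ argument for oscillatory integrals~\cite{Hor}.

\paragraph{Paper organization}
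Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:answer} shows how to answer a large batch of biased requests by almost fair tests, and Section~\ref{sec:units} shows how paths generate suitable batches. We combine the two in Section~\ref{sec:proof}. Applications appear in Section~\ref{sec:app}, and open questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Splitting the items into $O(\log(1/\delta))$ classes and treating each class separately, we may assume that all probabilities lie in $[p,1.01p]$ for some $p\le p_0$. Throughout, $\log$ has base $2$, and
\[
G=\ln(1/p),\qquad y=G^{-2},\qquad K=\lfloor1/(20p)\rfloor.
\]
The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $p_0$ is small enough in terms of all of them. The constants in $O_p(\cdot)$ may depend on $p$.

\subsection{Loss}

The \emph{loss} of a test is $1-h(\pi)$, where $\pi$ is the probability of a positive answer given the past. It is at most $1$, and at most $4(\pi-1/2)^2$. By the chain rule, a strategy which always identifies $x$ has cost
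\[
H(\mu)+\E[\text{total loss of its tests}].
\]
This holds for randomized strategies too, if the past includes the random choices. Some fixing of these choices does not increase the cost. It therefore suffices to give a randomized strategy with expected total loss $O_p(1)$.

\subsection{Coins and pools}

A \emph{coin} is a set of items. Its \emph{value} is $1$ if it contains a defective, and $0$ otherwise. We write $c\vee c'$ for the union of two coins. The \emph{probability} $\pi$ of a coin is the probability that its value is $1$ given the current knowledge, and its \emph{mass} is $-\ln(1-\pi)$. Masses of independent coins add. If independent coins have total mass $W$ and we learn that their union has value $1$, then a subcollection whose total mass was $w$ has probability
\begin{equation}\label{eq:cond}
\frac{1-e^{-w}}{1-e^{-W}}.
\end{equation}
For $W\le0.4$, this lies between $w/W$ and $1.22\,w/W$.

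A \emph{pool} is a coin known to have value $1$, from which the items known to be non-defective are deleted. It is \emph{discarded} once it contains a known defective or another pool. The conditional law of the unclassified items is the product law, conditioned on every pool containing a defective. An unclassified item in no pool is \emph{free}. It has its original law, and is independent of everything else.

\subsection{Additive energy}

For a finitely supported $a\colon\mathbb Z\to[0,\infty)$, let
\[
\En(a)=\sum_{i_1+i_2=i_3+i_4}a(i_1)a(i_2)a(i_3)a(i_4).
\]
This quantity is monotone in $a$ and invariant under shifts. Its fourth root is the $L^4$ norm of the Fourier transform of $a$, and so satisfies the triangle inequality.

\section{Answering requests by almost fair tests}\label{sec:answer}

In this section we are handed \emph{requests} on disjoint sets of items. Before we start working on them, they are independent and have known laws. There are two kinds.
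\begin{itemize}
\item A \emph{single} is a coin of probability at most $0.4$. Its answer is its value.
\item A \emph{block} consists of eleven independent items: a \emph{head} of mass in $[6p,\sqrt p]$, and ten \emph{fillers} of mass in $[p,1.02p]$. Its answer is the values of all eleven items. We also view a block as a coin, and call its initial mass its \emph{weight}.
\end{itemize}
Some blocks, all of weight in $[16p,40p]$, are designated as \emph{tuners}.

Fix an absolute constant $C_0$, to be chosen in Section~\ref{sec:proof}. Let $m$ be large in terms of $p$, let $P$ be an integer with $m^{1/2}\le P\le m^{0.9}$, and put $L=\lceil\log^2m\rceil$. \emph{Bin} $i$ is the interval $[ip/P,(i+1)p/P)$. We consider two conditions on a batch of requests.
\begin{enumerate}[(B1)]
\item The number of singles, the total weight of the blocks, and the number of blocks of value $1$ are each at most $C_0mp$.
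\item There are at least $m/C_0$ tuners. If $a(i)$ counts the tuners with weight in bin $i$, then $\En(a)\le p^{-0.1}m^4/P$.
\end{enumerate}

\begin{definition}
A \emph{pile} is a set of blocks about which we know exactly that their union has value $1$. We require its total weight to be at most $0.4$, and the weights of its blocks to be within a factor $3$ of each other. A pile is \emph{large} if it has at least $y^{-2}$ blocks, and \emph{small} otherwise. A \emph{reserve pile} consists of tuners and has weight at least $0.3$.

A block is \emph{loose} if we know nothing about it. A batch is \emph{tidy} if each block is answered, loose, or in exactly one pile, and we know nothing else about the batch.
\end{definition}

Put $R=\lceil mp/\sqrt G\rceil$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:round}
Let $B$ be a tidy batch with at least $R/10$ reserve piles, and let $B'$ be an untouched batch. There is a procedure which makes at most $m$ tests, each of probability $1/2\pm O_p(1/P)$, with the following properties.
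\begin{enumerate}[(i)]
\item Unless it aborts, it learns the answers to $B$ and nothing else about $B$, and leaves $B'$ tidy with at least $R/2$ reserve piles.
\item The probability that it aborts, while both batches satisfy (B1) and $B'$ satisfies (B2), is $e^{-\Omega(L)}$.
\end{enumerate}
\end{lemma}

The precision comes from the next lemma, which we prove in Section~\ref{sec:tune}.

\begin{lemma}\label{lem:tune}
Suppose that $B'$ satisfies (B2) and has at least $m/(2C_0)$ loose tuners. For every $\sigma\in[\sqrt p,11y]$, some set of at most $y/p$ loose tuners has total weight $\sigma\pm O_p(1/P)$.
\end{lemma}

\subsection{Resolving one coin}\label{sec:resolve}

The recursive procedure $\Res(c)$ finds the value of a coin $c$ of probability $\pi\le1/2-\sqrt p$. It uses two kinds of auxiliary coins.

A coin named $S$ is a union of loose tuners of $B'$, given by Lemma~\ref{lem:tune}. We suppress the error $O_p(1/P)$ in its mass. If $S$ is found to be $0$ then its blocks are answered, and if it is found to be $1$ then it becomes a pile. If its value is not found, then its blocks become loose again.

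A coin named $D$ is a subset of a large pile which is not involved in $c$ or in any unfinished call. By~\eqref{eq:cond}, adding a block changes the probability of $D$ by $O(y^2)$, so we can prescribe this probability up to $O(y^2)$. If a subset of a pile is found to be $0$, then its blocks are answered and leave the pile. If it is found to be $1$, then it replaces the pile, and the other blocks become loose.

When they are picked, $S$ and $D$ are independent of each other and of $c$. If either is unavailable, we abort. The procedure has three cases.

\paragraph{Case 1: $\pi\ge1/2-4y$.}
Pick $S$ so that $c\vee S$ has mass $\ln2$; the required mass lies in $[\sqrt p,8y]$. Test $c\vee S$, and stop if it is negative. Otherwise call $\Res(S)$. If $S=0$ then $c=1$. If $S=1$, call $\Res(c)$ again.

\paragraph{Case 2: $\pi\le0.24$.}
Pick $D$ so that $c\vee D$ has mass $\ln2-\sigma$, where $\sigma\in[y,2y]$ if $\pi>5y$, and $\sigma\in[10y,11y]$ otherwise. Pick $S$ of mass $\sigma$. Test $c\vee S\vee D$, and stop if it is negative. Otherwise call $\Res(c\vee S)$; this coin now has probability at most $0.49$. If its value is $0$, then $c=S=0$ and $D=1$. If its value is $1$, we separate $c$ from $S$:
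\begin{itemize}
\item If $\pi\le5y$, then $c$ now has probability below $0.4$. Call $\Res(c)$. If $c=0$ then $S=1$.
\item If $\pi>5y$, then $S$ now has probability below $0.4$. Call $\Res(S)$. If $S=0$ then $c=1$. If $S=1$, call $\Res(c)$ again.
\end{itemize}
We allow $c=\emptyset$, in which case the separating call is omitted. The purpose of $\Res(\emptyset)$ is to halve the pile of $D$.

\paragraph{Case 3: $0.24<\pi<1/2-4y$.}
Pick $D$ so that $c\vee D$ has probability in $[1/2-2y,1/2-y]$. The probability of $D$ is between $2y$ and $1-0.5/0.76<0.343$. Call $\Res(c\vee D)$, and stop if the value is $0$. Otherwise $D$ now has some probability $\beta\le0.69$, and we find its value as follows.
\begin{itemize}
\item If $\beta\le1/2-\sqrt p$, call $\Res(D)$.
\item Otherwise partition $D$ into $D_1$ and $D_2$, where $D_1$ now has probability in $[1/2-2y,1/2-y]$. Call $\Res(D_1)$. If $D_1=0$, then $D_2$ has probability below $0.4$, and we call $\Res(D_2)$.
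\end{itemize}
If $D=0$ then $c=1$. If $D=1$, call $\Res(c)$ again.

\begin{lemma}\label{lem:resolve}
A call $\Res(c)$ has the following properties.
\begin{enumerate}[(i)]
\item All its tests have probability $1/2\pm O_p(1/P)$. Unless it aborts, it learns the value of $c$, and otherwise changes our knowledge only through the updates of blocks and piles described above.
\item Each use of a pile for a coin $D$ leaves it with an $\Omega(y)$ fraction of its blocks.
\item The total number $N$ of calls in the recursion satisfies $\E[(1+\eta)^N]\le2$ given the past, for an absolute constant $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every tested coin has mass $\ln2\pm O_p(1/P)$. In every branch, the answers obtained along the way are implied by the values of $c$, $S$, $D$, $D_1$, $D_2$ that are known at the end. This gives (i) by induction. For the same reason, when we call $\Res(c)$ ``again'', the coin $c$ is back to probability $\pi$.

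Within its pile, each of $D,D_1,D_2$ has probability between $\Omega(y)$ and $1/2$. Hence (ii) follows from~\eqref{eq:cond}.

For (iii), give a call the \emph{price} $w=10$ in Case~1, and $w=10+1000\min(\pi,0.24)$ in Cases~2 and~3. We claim that the expected total price of the direct subcalls is at most $w-2$.

In Case 1, the call on $S$ occurs with probability about $1/2$ and has price $10+O(y)$. The repeated call occurs with probability $O(y)$. The total is $5+O(y)$.

In Case 2, let $\gamma\le\pi+O(y)$ be the initial probability of $c\vee S$. The call on $c\vee S$ contributes at most $5+1000\gamma+O(y)$. The separating call occurs with probability $\gamma$, on a coin of probability $O(y)/\gamma$, so it contributes at most $10\gamma+O(y)$. The repeated call occurs with probability $O(y)$. The total is at most $7.4+1000\pi+O(y)$.

In Case 3 we have $w=250$. The calls on $c\vee D$ and $D_1$ fall under Case~1. If $D$ is not partitioned, the calls on $D$ and $c$ occur with probabilities at most $1/2$ and $1/4$. If it is partitioned, the calls on $D_2$ and $c$ occur with probabilities at most $1/4+y$ and $0.343$. The total is at most $20+\frac34\cdot250<248$. This proves the claim.

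Now impose a limit on the depth of the recursion, aborting when it is exceeded. We show that $\E[(1+\eta)^N]\le1+\eta w$ by induction on the limit. We have $(1+\eta)^N=(1+\eta)\prod_{i\le4}(1+Y_i)$, where $Y_i=(1+\eta)^{N_i}-1$ and $N_i$ is the size of the $i$th subcall, or $0$ if there is none. Given the past at the start of that subcall, the mean of $Y_i$ is at most $\eta$ times its price. Expanding the product gives
\[
\E[(1+\eta)^N]\le(1+\eta)\bigl(1+\eta(w-2)+O(\eta^2)\bigr)\le1+\eta w
\]
for small $\eta$. Monotone convergence removes the limit.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\paragraph{Finishing a pile.}
A pile of $k$ blocks can be \emph{finished} by $O(1+\log k)$ calls to $\Res$, as follows. While $k\ge4$, resolve the union of the lightest $\lfloor k/4\rfloor$ blocks. Its probability is at most $0.31$, and $k$ drops by a constant factor.

When at most three blocks remain, resolve their items one by one: first all heads but the heaviest, then the fillers, and last the heaviest head. The last item needs no call if all the others are $0$.

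We check that these calls are legal. Suppose that no defective has been found yet. A head of mass $\theta$ other than the heaviest belongs to a pool whose items have total initial mass at least $t=2\theta+10p$. Since $t\le2.01\sqrt p$, its probability is at most
\[
\frac{\theta}{t(1-t/2)}=\frac12\cdot\frac{1-10p/t}{1-t/2}\le\frac12-\sqrt p.
\]
A filler is followed by a head of mass at least $6p$, so its probability is below $0.2$. After a defective is found, the remaining items have their initial probabilities.

\paragraph{The procedure.}
\begin{enumerate}
\item Repeatedly take loose tuners of $B'$ of total weight in $[0.3,0.4]$ and resolve their union, until $R$ of these unions have become piles.
\item Resolve each single of $B$.
\item Apply the first applicable rule below, until none applies.
\begin{enumerate}[(a)]
\item If the loose blocks of $B$ with weights in some interval $[2^i,2^{i+1})$ have total weight at least $0.3$, resolve a union of such blocks of weight in $[0.3,0.4]$. It is answered, or becomes a pile.
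\item If $B$ has a small pile, finish it.
\item If $B$ has at least $2L$ large piles, call $\Res(\emptyset)$.
\end{enumerate}
\item Finish all piles of $B$. Then resolve the loose blocks of $B$ item by item.
\end{enumerate}
The coins $D$, including those in subcalls, are taken from the given reserve piles of $B$ in Step~1, and from the large piles of $B$ in rule~(c). Everywhere else they are taken from the first available large pile among the $R$ piles made in Step~1. We abort rather than make more than $m$ tests.

\paragraph{Counting calls.}
Assume the conditions in (ii). Each union in Step~1 has probability at least $1/4$, so this step makes $O(R)$ top-level calls, except with probability $e^{-\Omega(R)}$.

Each finished pile of $B$ has had a block of value $1$ answered, and each current pile contains another such block. So $B$ has at most $C_0mp$ piles over time, where a shrinking pile counts once. Piles of $B'$ are never finished, and there are at most $C_0mp$ of them too.

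It follows from this and (B1) that Step~2 and rule~(a) make $O(mp)$ top-level calls, and that rule~(b) makes $O(mp\log G)$. When Step~4 begins, there are fewer than $2L$ piles in $B$, and the loose blocks of $B$ have total weight $O(G)$. So Step~4 makes $O_p(L)\le mp$ top-level calls.

A call in rule~(c) either turns its coin $S$ into a pile of $B'$, or finds the value of its coin $D$. This coin has probability $1/2-O(y)$, so in the second case the weight of its pile is multiplied by at most $0.7$, by~\eqref{eq:cond}. Hence rule~(c) is applied $O(mpG)$ times.

By Lemma~\ref{lem:resolve}(iii) and Markov's inequality, the following hold except with probability $e^{-\Omega(L)}$. Every top-level call has at most $L$ calls in its recursion. Counting subcalls, there are $O(R)$ calls in Step~1, $O(mp\log G)$ calls outside rule~(c), and $O(mpG)$ calls in total.

\paragraph{The supplies suffice.}
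Each call makes at most one test, and picks at most one $S$ and one $D$. So there are $O(mpG)<m$ tests. The number of tuners of $B'$ ever used is
\[
O(R/p)+O(mpG)\cdot y/p=O(m/\sqrt G)<m/(2C_0),
\]
and so Lemma~\ref{lem:tune} always applies.

A call in rule~(c) uses at most $L$ of the $2L$ large piles. A reserve pile starts with $\Omega(1/p)$ blocks, so by Lemma~\ref{lem:resolve}(ii) it stays large for $\Omega(G/\log G)$ uses. In Step~1, at most $O(R\log G/G)+L<R/10$ of the given reserve piles are therefore small or in use. Afterwards, the number of new reserve piles that we touch is at most $O(mp\log^2G/G)+L<R/2$. Thus the procedure does not abort, and $R/2$ reserve piles remain. If the conditions in (ii) fail and fewer remain, we abort. The rest of (i) follows from Lemma~\ref{lem:resolve}(i). \qed

\subsection{Proof of Lemma~\ref{lem:tune}}\label{sec:tune}

Call a bin \emph{rich} if it holds at least $r=\lceil p^{-1/4}\rceil$ loose tuners. Since $P\le m^{0.9}$, the rich bins hold $\Omega(m)$ loose tuners. Let $A$ be the set of their indices, and let $\Sigma=A+A\subseteq[0,80P]$. By Cauchy--Schwarz and (B2),
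\[
|\Sigma|=\Omega\bigl(m^4/\En(a)\bigr)=\Omega(p^{0.1}P).
\]
Let $b$ and $b+d$ be the extreme elements of $\Sigma$, and take a prime $q\in(d,2d]$. The set
\[
\Sigma'=\{\lfloor(z-b)q/d\rfloor:z\in\Sigma\}\subseteq[0,q]
\]
has $|\Sigma|$ elements, including $0$ and $q$.

The Cauchy--Davenport theorem states that $|X+Y|\ge\min(q,|X|+|Y|-1)$ for nonempty $X,Y\subseteq\mathbb Z_q$. Hence sums of $k$ elements of $\Sigma'$ cover all residues modulo $q$, for some $k=O(p^{-0.1})$, which we may choose so that $kd\ge40P$. Adding $2k$ further terms from $\{0,q\}$, we obtain every integer in $[kq,2kq]$.

Undoing the roundings, every point of the interval
\[
J=\tfrac pP\,[\,3kb+kd,\ 3kb+2kd\,]
\]
is within $O(kp/P)$ of the total weight of $6k\le r$ distinct tuners from rich bins. Set aside $r$ tuners of every rich bin for this purpose; $\Omega(m)$ loose tuners remain. The interval $J$ has length at least $40p$, and its points are $O(p^{0.9})<\sigma$. So we can take remaining tuners one at a time until $\sigma$ minus their weight lies in $J$, and complete the set from those set aside. The set has at most $y/p$ members, since each weighs at least $16p$. \qed

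\section{Generating requests}\label{sec:units}

Requests are generated by \emph{units}. A unit works on its own items, makes one request at a time, and receives the correct answers. In this section, pools and masses refer to the knowledge of the unit.

\subsection{Paths and units}

A \emph{path} is a sequence of pools, each with more than $K$ and at most $3K+2$ items. Consecutive pools share exactly one item, called a \emph{link}. Nonconsecutive pools are disjoint, and no other pool meets the path. Either end may be designated as the \emph{top}, and heights are counted from the other end. The top pool may temporarily be smaller.

Consider a pool with between $K$ and $3K+2$ items, and let $t$ be the sum of the masses that its items would have if this pool were forgotten. These items would then be independent, so~\eqref{eq:cond} applies. Induction along the path shows that $t\in[0.049,0.16]$, and that a non-link item of the pool has mass in $[6p,22p]$. By another application of~\eqref{eq:cond}, a link between two such pools has mass between $6p$ and $O(p)$.

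A unit has four operations. \emph{New} items are free items which it has not used before.
\begin{description}
\item[Expose] an item. If its mass is at most $\sqrt p$, request the block with this head and ten new fillers. Otherwise request it as a single.
\item[Retire] the top pool. Expose its non-link items one by one, until a defective is found or none are left. In the first case the pool is discarded, and the path below it is unchanged. In the second case the link is defective, and the top two pools are discarded. The exposed items have mass at least $6p$. Because of the link, they have probability below $0.2$.
\item[Push.] Choose $s$ uniformly from $\{2K+1,\dots,3K\}$. Request the single made of $s$ new items and one non-link item of the top pool. If its value is $1$, it is the new top pool. Otherwise the push \emph{fails}, and the top pool loses an item.
\item[Join] two paths. This is a push which takes one item from the top pool of each path. If it succeeds, the two paths become one.
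\end{description}
Pushes and joins succeed with probability in $[0.09,0.16]$.

Let $j$ be large in terms of $p$, and put $\ell=j^2$. A \emph{seed} of level $j$ is a path of length between $\ell$ and $10\ell$. A unit of level $j$ receives two seeds, and $3j^5$ free items whose masses are all $\lambda(1\pm2^{-j})$ for some $\lambda\in[p,1.02p]$. It uses a separate third of these items for each path in Step~1, and the last third afterwards.
\begin{enumerate}
\item On each seed, push until the length is $16\ell$. Whenever a failed push leaves the top pool with only $K$ items, retire that pool.
\item For $a=16\ell-4,16\ell-8,\dots,12\ell$, do the following. Retire top pools until both paths have length at most $a$, and try one join. If it succeeds, expose the new items of the joining pool one by one, stopping at the first defective or after $K$ items. \emph{These blocks are the tuners.} If no defective was found, expose the link to the first path. There are now two paths again: the joining pool has been discarded, or is the top of the second path.
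\item Retire top pools until both lengths are at most $12\ell-4$. Then, as instructed, do one of the following.
\begin{itemize}
\item Output four seeds of level $j+1$. To do so, cut each path by exposing a middle link, and retire the two end pools next to the cut.
\item Output one seed of level $j-1$. To do so, retire top pools until both lengths are at most $4\ell$. Then try to join until a join succeeds, retiring both top pools after each failure.
\end{itemize}
\end{enumerate}
At the end, every item of the unit is classified, free, or in an output seed. The unit \emph{breaks down}, and stops, in any of three events: a path falls to length at most $2$ in Step~1; a path needs more than $\ell$ pushes at one height; or $\ell$ joins fail in Step~3.

We need two facts about units. Both hold for arbitrary seeds.

\begin{lemma}\label{lem:unit}
A unit makes at most $j^5$ requests, does not run out of items, and breaks down with probability $e^{-\Omega(\ell)}$. In expectation, its number of singles, the total weight of its blocks, and its number of blocks of value $1$ are $O(\ell)$, and its number of tuners is $\Omega(K\ell)$.
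\end{lemma}

\begin{lemma}\label{lem:energy}
Let $P=\lceil2^{0.6j}\rceil$, and let $\alpha(i)$ be the expected number of tuners of the unit with weight in bin $i$. Then $\En(\alpha)=O\bigl(p^{-0.04}(K\ell)^4/P\bigr)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:unit}}

There are $O(\ell^2)$ pushes, joins and pools. Each accounts for $O(K)$ requests and new items, and $O(K\ell^2)\le j^5$.

Call a push \emph{final} if it succeeds and its pool is never discarded during Step~1. Another push at the same height is made only after the previous one has turned out not to be final. We claim that
\begin{equation}\label{eq:final}
\text{given the past, every push is final with probability at least }0.04.
\end{equation}
We use downward induction on the height. A pool at height $16\ell$ is never discarded. Let $Q$ be a newly created lower pool. By induction, the number of pushes on $Q$ exceeds $e$ with probability at most $0.96^e$, and has mean at most $25$. The pool $Q$ is discarded only if $Q$, or a pool pushed directly on it, is retired. A newly created pool is retired only after more than $K$ pushes on it. So $Q$ is discarded with probability at most $26\cdot0.96^K\le1/2$. Since $0.09/2>0.04$, the claim follows.

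Consequently, more than $\ell$ pushes are needed at a given height with probability at most $0.96^\ell$. For a path to fall to length $2$, at least $\ell/3$ pushes at successive record low heights must be non-final, which has probability at most $0.96^{\ell/3}$. Finally, $\ell$ joins fail with probability at most $0.91^\ell$. This bounds the probability of a breakdown.

By~\eqref{eq:final}, the expected number of pushes is $O(\ell)$, and hence so is the expected number of retirements. A retirement reaches the point where $r\ge1$ non-link items remain with probability $O(rp)$, and the item exposed there has probability $O(1/r)$. So the expected number of singles in a retirement is
\[
\sum_{r=O(1/\sqrt p)}O(rp)=O(1).
\]
At most one item exposed in a retirement is defective, so the expected sum of the probabilities of these items is at most $1$. The fillers add weight $O(Kp)=O(1)$. Each iteration of Step~2, and each cut, adds blocks of total weight $O(1)$. The expected number of blocks of value $1$ is at most the expected total weight.

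In each of the $\ell$ iterations of Step~2, the join succeeds with probability at least $0.09$. By~\eqref{eq:cond}, it then yields $K$ tuners with probability $\Omega(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:energy}}

By~\eqref{eq:cond}, an item of initial mass $\lambda$ in a pool with parameter $t$ has mass
\[
f(t)=-\ln\Bigl(1-\frac{1-e^{-\lambda}}{1-e^{-t}}\Bigr)=\lambda+\int_{t-\lambda}^t\frac{d\tau}{e^\tau-1}.
\]
Put $g(z)=f(\lambda z)/\lambda$. The derivatives of $1/(e^\tau-1)=\sum_{i\ge1}e^{-i\tau}$ alternate in sign. Differentiating, we find that on $[K,3K+60]$,
\begin{equation}\label{eq:g}
0\le g\le25,\qquad \lambda\le-g'=O(p),\qquad g''\ge p^2,\qquad g'''<0.
\end{equation}

Consider the first path at the end of Step~1. Let $s_a$ be the number of items in its pool at height $a$, not counting the link to the pool below. For $12\ell-1\le a<16\ell$, define
\[
u_a=g\bigl(s_a+g(s_{a-1}+\dots+g(s_{a-j+1})\cdots)\bigr).
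\]
When that pool is on top, its non-link items have mass $\lambda(u_a+O(2^{-j}))$. Indeed, the variation among the initial masses causes an error $O(2^{-j})$ at each height, and each application of $g$ contracts the earlier errors by a factor $O(p)$.

Define $v_a$ in the same way for the second path. We restrict the law of each of these variables to the event that its own path is built without a breakdown. The two paths are built independently. Put $F(z)=(\lambda/p)(g(z)+10)$.

\begin{lemma}\label{lem:spread}
For every interval $I$ of length at least $2^{-2j}$ we have $\Pr[u_a\in I]=O(|I|^{0.99})$, and likewise for $v_a$.
\end{lemma}

\begin{lemma}\label{lem:fourier}
Let $\nu$ be $1/K$ times the sum, over $K<s\le3K$, of the laws of $F(s+u_a+v_b)$. Then $\int_{-P}^P|\hat\nu(\xi)|^4\,d\xi=O(p^{-0.04})$.
\end{lemma}

We use two standard consequences of Parseval's identity for the Fej\'er kernel. For a finite measure $\rho$ on $\mathbb R$ and $X>0$,
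\begin{equation}\label{eq:fejer}
\rho\bigl([-\tfrac1X,\tfrac1X]\bigr)=O\Bigl(\frac1X\int_{-X}^X|\hat\rho|\Bigr),\qquad
\int_{-X}^X|\hat\rho|^2=O\Bigl(X\rho(\mathbb R)\sup_{|I|=1/X}\rho(I)\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
When the join of iteration $a$ is tried, the paths have lengths $a_1,a_2\in\{a-1,a\}$, and all their pools are as they were at the end of Step~1. A tuner exposed while the joining pool has $s$ non-link items has weight
\[
p\bigl(F(s+u_{a_1}+v_{a_2})+O(2^{-j})\bigr).
\]
Here $K<s\le3K$, and each $s$ occurs at most once in the iteration. The error moves the weight by at most one bin.

So $\alpha$ is bounded pointwise by a sum of $O(\ell)$ shifts of functions $i\mapsto K\nu([i/P,(i+1)/P))$, with $\nu$ as in Lemma~\ref{lem:fourier}. The energy of such a function is at most $K^4$ times the $\nu^4$-measure of the set $\{|z_1+z_2-z_3-z_4|\le2/P\}$. By~\eqref{eq:fejer} and Lemma~\ref{lem:fourier}, this is $O(K^4p^{-0.04}/P)$. The triangle inequality for $\En^{1/4}$ completes the proof.
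\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We first show that if $11\ell\le b<b+i<16\ell$, then for all $\sigma_1,\dots,\sigma_i$,
\begin{equation}\label{eq:string}
\Pr[s_{b+1}=\sigma_1,\dots,s_{b+i}=\sigma_i]\le25\,(625/K)^i.
\end{equation}
Let $N_r$ be the expected number of pushes made on a pool at height $b+r$ at a time when the pools at heights $b+1,\dots,b+r$ have sizes $\sigma_1,\dots,\sigma_r$, counted as in $s_a$. The probability in~\eqref{eq:string} is at most $N_i$, and $N_0\le25$ by~\eqref{eq:final}.

For each $e\ge0$, a push creates a pool of size $\sigma_{r+1}+e$ with probability at most $1/K$. This pool reaches size $\sigma_{r+1}$ only after at least $e$ pushes on it. By~\eqref{eq:final}, the expected number of pushes on it beyond the first $e$ is at most $25\cdot0.96^e$. The pools below it do not change while it exists. Summing over $e$ gives $N_{r+1}\le625N_r/K$, which proves~\eqref{eq:string}.

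Now let $|I|=\lambda^i$ with $1\le i\le j$, and write $u_a=g(s_a+u')$. By~\eqref{eq:g}, the condition $u_a\in I$ confines $s_a+u'$ to an interval of length $\lambda^{i-1}$. Since $0\le u'\le25$, this leaves at most $27$ values of $s_a$, and each of them confines $u'$ to an interval of length $\lambda^{i-1}$. Continuing, at most $27^i$ strings $(s_a,\dots,s_{a-i+1})$ are possible. By~\eqref{eq:string}, $\Pr[u_a\in I]\le25(C_1\lambda)^i$ for an absolute constant $C_1$.

If $\lambda^i\le|I|<\lambda^{i-1}$, cover $I$ by intervals of length $\lambda^i$. This gives the bound $50C_1^i|I|$, which is $O(|I|^{0.99})$ because $C_1\le\lambda^{-0.01}$. The case $|I|\ge1$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Write $u=u_a$ and $v=v_b$. Let $I$ be an interval with $1/P\le|I|\le1$. Its preimage under $F$ has length at most $|I|/p$. If $|I|\ge p$, then $O(|I|/p)$ values of $s$ contribute to $\nu(I)$, and so $\nu(I)=O(|I|)$. Otherwise $O(1)$ values contribute, and Lemma~\ref{lem:spread} gives $\nu(I)=O(p\,(|I|/p)^{0.99})$. In both cases $\nu(I)=O(|I|^{0.99})$. By~\eqref{eq:fejer},
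\begin{equation}\label{eq:l2}
\int_{-X}^X|\hat\nu|^2=O(X^{0.01})\qquad(1\le X\le P).
\end{equation}

Next we show that
\begin{equation}\label{eq:decay}
|\hat\nu(\xi)|=O(\xi^{-0.1})\qquad(p^{-4}\le\xi\le P).
\end{equation}
Fix $s$, and add to $u$ and $v$ independent uniform variables on $[0,\xi^{-1.1}]$. This changes $\E\,e^{\mathrm i\xi F(s+u+v)}$ by $O(\xi^{-0.1})$. By Lemma~\ref{lem:spread}, the new variables have densities $\phi,\psi=O(\xi^{0.011})$ on $[0,26]$. By Cauchy--Schwarz in $v$, the squared modulus of the new expectation is at most
\[
\|\psi\|_2^2\iint\phi(u)\phi(u')\,\Bigl|\int_0^{26}e^{\mathrm i\xi(F(s+u+v)-F(s+u'+v))}\,dv\Bigr|\,du\,du'.
\]
By~\eqref{eq:g}, the derivative in $v$ of the inner phase is monotone, and has modulus at least $\xi p^2|u-u'|\ge\xi^{1/2}|u-u'|$. Integration by parts bounds the inner integral by $O(\min(1,\xi^{-1/2}|u-u'|^{-1}))$. The whole expression is therefore $O(\xi^{0.022-1/2}\log\xi)=O(\xi^{-0.4})$. Averaging over $s$ proves~\eqref{eq:decay}.

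By~\eqref{eq:l2}, the range $|\xi|\le p^{-4}$ contributes $O(p^{-0.04})$ to $\int|\hat\nu|^4$. By~\eqref{eq:l2} and~\eqref{eq:decay}, each later dyadic range $X\le|\xi|\le2X$ contributes $O(X^{0.01-0.2})$, and these contributions sum to $O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The strategy runs many units in parallel, in rounds. All levels are at least $j_0$, which is large in terms of $p$.

\subsection{Stages}

A \emph{stage} of level $j$ consists of $2^j$ units of level $j$, and starts at some round $\tau$. It needs $2^{j+1}$ seeds. To supply its items, sort the free items not held by any unit by probability, and cut them into consecutive groups of $3j^5$. We will ensure that there are at least $2^{j+1}$ groups. In at least $2^j$ of them the probabilities vary by at most $0.01p\cdot2^{-j}$, and each unit receives such a group.

Put $\Delta=8j^5$. Each unit chooses an independent uniform delay $d\in\{1,\dots,\Delta\}$, and makes its $i$th request in round $\tau+d+2i$. The stage is over by round $\tau+5\Delta/4$. We say that it \emph{covers} the rounds $t$ with $\tau+\Delta/4<t\le\tau+\Delta$. Its parameters are
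\[
m=2^jK/j^3,\qquad P=\lceil2^{0.6j}\rceil.
\]

\begin{lemma}\label{lem:stage}
The following hold except with probability $e^{-\Omega(j^2)}$, given the past at the start of the stage. No unit breaks down. In every round, the three quantities in (B1) are $O(mp)$ for the requests of the stage. In every round that it covers, its tuners satisfy (B2), provided that $C_0$ is a large enough absolute constant.
\end{lemma}

\begin{proof}
The requests of a unit are determined by the values of its items and by its random choices, so different units are independent. Because of the delay, the expected contribution of a unit to any count in a given round is at most $1/\Delta$ times its expected total. Equality holds in covered rounds, since a unit makes at most $\Delta/8$ requests.

By Lemma~\ref{lem:unit}, the three quantities in (B1) have mean $O(2^j\ell/\Delta)=O(mp)$, and the number of tuners in a covered round has mean $\Omega(m)$. Each unit contributes at most $1$ to each of them, so Chernoff's bound applies.

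Let $a(i)$ count the tuners of a round in bin $i$, and let $\bar a(i)=\E\,a(i)$. Lemma~\ref{lem:energy} and the triangle inequality give $\En(\bar a)=O(p^{-0.04}m^4/P)$. By Chernoff's bound, $a(i)\le2\bar a(i)+j^2$ except with probability $e^{-\Omega(j^2)}$. The constant function $j^2$ on $O(P)$ bins has energy $O(j^8P^3)\le m^4/P$. Hence $\En(a)\le p^{-0.1}m^4/P$. A union bound over the $2^{O(j)}$ units, rounds and bins finishes the proof.
\end{proof}

\subsection{The schedule}

Each stage starts $\Delta/2$ rounds after the previous one, where $\Delta$ belongs to the previous stage. An \emph{era} consists of three consecutive stages of the same level, and lasts until the next era starts. The levels of consecutive eras differ by exactly $1$, so their values of $\Delta$ differ by less than one percent.

It follows that every round after the first $\Delta/4$ is covered, that at most three stages are active at a time, and that stage $i$ is over before stage $i+3$ starts. The seeds of stage $i+3$ are the output of stage $i$. Each unit outputs four seeds if the level goes up, and one if it goes down.

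\paragraph{Choosing the levels.}
Let $b_j=2^jj^6$, and let $n^*$ be the current number of unclassified items. At the start of an era of level $j$, we decide as follows.
\begin{itemize}
\item If $n^*\ge2b_{j+1}$, the next era will have level $j+1$.
\item If $n^*<2b_{j+1}$ and $j>j_0$, the next era will have level $j-1$.
\item If $n^*<2b_{j+1}$ and $j=j_0$, we test all unclassified items individually and stop.
\end{itemize}
During an era of level $j$, only $O(2^jj^5)$ items belong to units or seeds. By induction, $n^*\ge b_j$ at the start of every such era that we run. So every stage finds enough groups of free items.

The first stage of an era ends within the era, and each of its units classifies an item. So an era of level $j$ decreases $n^*$ by at least $2^j$, and there are $O(j^6)$ moves from level $j$ down to level $j-1$. The number of moves from $j$ up to $j+1$ exceeds the number of moves from $j+1$ down to $j$ by at most one. Hence there are $O(j^6)$ eras of level $j$.

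\paragraph{Running a round.}
Let $B_t$ be the batch of all requests of round $t$. Its answers are handed to the units at the end of that round. The requests of a unit are two rounds apart, so $B_t$ and $B_{t+1}$ are both known when round $t$ begins, and all their requests come from different units. Given the answers handed over so far, these requests are independent, and have the laws used in Section~\ref{sec:units}. Our only additional knowledge is the tidy state of $B_t$.

In round $t$ we apply Lemma~\ref{lem:round} with $B=B_t$ and $B'=B_{t+1}$. We take $m$, $P$ and the tuners of $B'$ from the latest stage covering round $t+1$. The values of $m$ in consecutive rounds differ by a factor of at most $3$, so the reserve piles left by one round suffice for the next. The stages active in these rounds have values of $m$ within a constant factor of each other. We can therefore fix the absolute constant $C_0$ so that the conclusions of Lemma~\ref{lem:stage} imply the conditions of Lemma~\ref{lem:round}(ii).

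\paragraph{Starting.}
The first era has level $j_0$ and needs $6\cdot2^{j_0}$ seeds. To make a seed, test $j_0^2$ sets of $2K$ free items, arranged as a path. If some test is negative, test these items individually and try again. If the items run out, test all unclassified items individually and stop.

In the first $\Delta/4$ rounds, test every single, and every item of every block, directly. Then directly test disjoint groups of tuners of the next batch, each of weight in $[0.3,0.4]$, until $R$ are positive. Under (B2) there are $\Omega(mp)$ such groups, so this succeeds except with probability $e^{-\Omega(j_0^2)}$; otherwise we abort. All of this takes $O_p(1)$ tests in expectation.

\paragraph{Aborting.}
If a unit breaks down or a round aborts, we test individually all unclassified items that belong to units or seeds. The other unclassified items are then free, and we begin a new \emph{run} of the whole strategy on them. Thus the strategy always identifies $x$.

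\subsection{The total loss}

Consider one run. Its start and its final individual tests have expected loss $O_p(1)$. An era of level $j$ has $O(j^5)$ rounds. Each round makes $O(m)$ tests, each of loss $O_p(P^{-2})$. So the loss of the era is $O_p(j^22^{-0.2j})$.

By Lemmas~\ref{lem:round} and~\ref{lem:stage}, the probability that the run aborts in an era of level $j$ is $O(j^6)e^{-\Omega(j^2)}$. Such an abort costs $O(2^jj^5)$ tests. The expected loss of the run is therefore at most
\[
O_p(1)+\sum_{j\ge j_0}O(j^6)\Bigl(O_p(j^22^{-0.2j})+2^jj^5e^{-\Omega(j^2)}\Bigr)=O_p(1).
\]
For large $j_0$, a run aborts with probability at most $1/2$. Both bounds are uniform in the number of items and in their probabilities. Hence the expected total loss over all runs is $O_p(1)$, and Theorem~\ref{thm:main} follows. \qed

\section{Applications of Theorem~\ref{thm:main}}\label{sec:app}

\subsection{Second-order asymptotics}

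Let $T(x)$ be the number of tests that the strategy of Theorem~\ref{thm:main} makes on $x$, and let $Z=T(x)-\log(1/\mu(x))$. Then $\E Z\le C(\delta)$, and $\E\,2^{-Z}\le1$ by Kraft's inequality. Since $|z|\le z+2\cdot2^{-z}$,
\begin{equation}\label{eq:Z}
\E|Z|\le C(\delta)+2.
\end{equation}
So the number of tests follows the ideal code length on most individual inputs.

\begin{corollary}
Fix $0<p\le p_0$ and $0<\epsilon<1$, and let all items have probability $p$. The least worst-case number of adaptive tests which identifies $x$ with probability at least $1-\epsilon$ is
\[
nh(p)+\sqrt{nV}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n),\qquad V=p(1-p)\log^2\frac{1-p}p,
\]
where $\Phi$ is the standard normal distribution function. The same holds for unrestricted questions.
\end{corollary}

\begin{proof}
The variable $\log(1/\mu(x))$ is a sum of $n$ independent terms with mean $h(p)$ and variance $V$. By~\eqref{eq:Z}, $T(x)$ satisfies the same central limit theorem. Truncating the strategy gives the upper bound. Conversely, $t$ arbitrary questions identify at most $2^t$ inputs, so they succeed with probability at most $\Pr[\log(1/\mu(x))\le t+\log n]+1/n$.
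\end{proof}

\subsection{A known number of defectives}

\begin{corollary}\label{cor:slice}
If $\delta n\le d\le p_0n/2$, then some randomized strategy identifies every set of $d$ defectives, without error, using $\log\binom nd+O_\delta(\log n)$ tests in expectation.
\end{corollary}

\begin{proof}
After a random relabeling, the defective set is uniform. Suppose that $r\ge2$ items remain, and that the known fraction $\pi$ of defectives among them lies in $[\delta/2,p_0]$. Let $\rho$ be the law of the first $\lfloor r/2\rfloor$ of them, and let $\mu$ be the product law with parameter $\pi$ on these items. By Stirling's formula,
\[
\frac{\rho(x)}{\mu(x)}=\frac{\Pr[\mathrm{Bin}(\lceil r/2\rceil,\pi)=\pi r-|x|]}{\Pr[\mathrm{Bin}(r,\pi)=\pi r]}=O(1).
\]
Classify these items by the strategy for $\mu$. By~\eqref{eq:Z}, its cost under $\rho$ is
\[
H(\rho)+\E_\rho\log(\rho/\mu)+\E_\rho Z\le H(\rho)+O_\delta(1).
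\]
Repeat on the remaining items. There are $O(\log n)$ steps, and by the chain rule their entropies sum to at most $\log\binom nd$ in expectation. If $r=1$, or if the fraction leaves $[\delta/2,p_0]$, test the remaining $r$ items individually. By Hoeffding's inequality the latter has probability $e^{-\Omega_\delta(r)}$, so this adds $O_\delta(1)$ expected tests.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}
Can the constant in Theorem~\ref{thm:main} be made independent of $\delta$?
\end{question}
\begin{description}
\item[Notes] Our strategy starts afresh in each class of probabilities, and begins and ends with many wasteful tests. Testing small probabilities ought to be easier, since they allow finer adjustments.
\end{description}

\begin{question}
Is there a strategy with $T(x)\le\log(1/\mu(x))+O(1)$ for every $x$?
\end{question}
\begin{description}
\item[Notes] This would make Corollary~\ref{cor:slice} deterministic. Our proof does not give it, since an adversary can force aborts.
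\end{description}

\begin{question}
For which prevalences $p$ is the optimal cost $nh(p)+O(1)$?
\end{question}
\begin{description}
\item[Notes] The set of such $p$ contains $(0,p_0]$. By~\cite{Ung}, it avoids $[(3-\sqrt5)/2,1/2)$.
\end{description}

\end{document}
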